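# Convergence of the Generalized Effective Potential Landau Theory for Bosonic Superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized effective potential Landau theory (GEPLT) derives the quantum phase diagram of bosonic superlattices from a hopping expansion that has so far been used formally. We prove that every order of this expansion is bounded in modulus by the chain diagrams of the same order, for all lattices, fillings and complex hopping amplitudes. The expansion therefore converges throughout the first-order Mott and density wave lobes, with explicit truncation errors, and this radius cannot be enlarged in general. In the same region the ground state is unique and gapped for arbitrary flux or frustration. On hypercubic superlattices with coordination number $z$, the second-order Landau matrix is accurate up to $O(z^{-2})$ inside these lobes. Finally, we discuss what the bound leaves open about the exact phase boundary.

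## I. Introduction

Ultracold bosons in optical lattices realize the transition between a superfluid and a Mott insulator [1,2]. If one sublattice is made deeper than the other, density wave (DW) insulators appear between the Mott lobes. On a square or cubic lattice the Hamiltonian is

$$
H_{\rm SL}=-t\sum_{\langle i\in A,\,j\in B\rangle}\big(a_i^\dagger a_j+a_j^\dagger a_i\big)+\frac U2\sum_j \hat n_j(\hat n_j-1)-(\mu+\Delta\mu)\sum_{j\in A}\hat n_j-\mu\sum_{j\in B}\hat n_j . \tag{1}
$$

Wang, Zhang, Eggert and Pelster [3] extended the effective potential Landau theory [4] to this model and evaluated it to second order in $t$. Their boundaries agree well with quantum Monte Carlo data at $\Delta\mu=0.5U$, but their formula fails for the first DW lobe of the square lattice at $\Delta\mu<0.35U$. Higher orders have since been obtained numerically with the process-chain approach [5,6]. Lin and Liu [7] reached third order analytically, reading the boundary off the radius of convergence by a ratio test. None of these works bounds the omitted orders or that radius.

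Rigorous treatments cover much less of the phase diagram. General perturbation theories apply at sufficiently small hopping [8]. For a model with at most two bosons per site, Fernández, Fröhlich and Ueltschi [9] established the Mott phase for $0<\mu<U/4$ and $t<\mu/2d-Ct^2/U$, with a constant $C\le2^{11}d$. For hard-core bosons in a superlattice, a gap was derived from a path representation with positive weights [10]. The ground-state energy is known to approach its mean-field value at large coordination number [11].

Here we control the hopping expansion to all orders, up to the tips of the first-order lobes, without an occupation cutoff and without assuming positive hopping. The combinatorial tool is known. It is the loop-erasure identity of Viennot [12], in the form of loop-weighted walks [13], and it is closely related to the nonvanishing of diagonally dominant permanents [14,15]. Replacing one site by many two-level systems, and quantum evolution by a matching problem, also has precedents [16]. Our new step is an exact representation of a Bose-Hubbard site at any filling as a limit of *acyclic* networks. It allows the identity to be applied with no loss in the constants.

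Section II recalls the GEPLT. Section III derives the general bounds, and Section IV applies them to Eq. (1). Section V shows in which sense they are optimal and states their limitations. Section VI concludes, and the two appendices prove the central inequality.

## II. Effective Potential Landau Theory

We consider the multi-component model on an arbitrary finite set of sites,

$$
H=H_0-V,\qquad H_0=\sum_j\Big[\frac{U_j}{2}\hat n_j(\hat n_j-1)-\mu_j\hat n_j\Big]+{\rm const},\qquad V=\sum_{i\ne j}t_{ij}\,a_i^\dagger a_j , \tag{2}
$$

with $U_j>0$ and complex $t_{ij}$. We assume that $H_0$ has a unique ground state $\Omega$, with fillings $n_j$, and set its energy to zero. The particle and hole energies

$$
\epsilon_j^+=U_jn_j-\mu_j,\qquad \epsilon_j^-=\mu_j-U_j(n_j-1)
$$

are then positive, except that $\epsilon_j^-$ plays no role if $n_j=0$. The atomic Green function and its integral are

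$$
g_j(\tau)=\langle Ta_j(\tau)a_j^\dagger(0)\rangle_0=\begin{cases}(n_j+1)e^{-\epsilon_j^+\tau},&\tau>0,\\ n_je^{\epsilon_j^-\tau},&\tau<0,\end{cases}\qquad \chi_j=\frac{n_j+1}{\epsilon_j^+}+\frac{n_j}{\epsilon_j^-}. \tag{3}
$$

For $L>\tau_1>\dots>\tau_k>-L$ we define $Z_L=\langle\Omega|e^{-2LH}|\Omega\rangle$ and

$$
\langle O_1(\tau_1)\cdots O_k(\tau_k)\rangle_L=Z_L^{-1}\langle\Omega|e^{-(L-\tau_1)H}O_1e^{-(\tau_1-\tau_2)H}\cdots O_ke^{-(\tau_k+L)H}|\Omega\rangle . \tag{4}
$$

Since $H$ conserves the particle number, only finite matrices occur. At small hopping, the limit $L\to\infty$ gives the ground-state correlations of Rayleigh-Schrödinger theory, in particular $G_{ij}(\tau)=\langle Ta_i(\tau)a_j^\dagger(0)\rangle_\infty$.

In the GEPLT a source $J_l$ is coupled to each sublattice $l$. The energy per unit cell becomes $F_0+\vec J^{\,\dagger}C_2\vec J+\dots$, where

$$
c_{2ll'}=-\sum_{j\in l'}\int d\tau\,G_{ij}(\tau)=\sum_{p\ge0}(-t)^p\alpha^{(p)}_{2ll'},\qquad i\in l . \tag{5}
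$$

The quadratic term of the effective potential is given by the Landau matrix $A_2=-C_2^{-1}$ [3].

The chain diagrams of order $p$, taken with the moduli of the hopping amplitudes, sum to

$$
R^{(p)}_{ij}(\tau)=\sum_{j_1,\dots,j_{p-1}}|t_{ij_1}|\cdots|t_{j_{p-1}j}|\;(g_i*g_{j_1}*\dots*g_j)(\tau), \tag{6}
$$

with $R^{(0)}_{ij}=\delta_{ij}g_i$. We write $R=\sum_pR^{(p)}$, let $|t|$ be the matrix of moduli, and set $\chi={\rm diag}(\chi_j)$. Using $g_i\le n_i+1$ for the first factor and integrating the others gives

$$
0\le R^{(p)}_{ij}(\tau)\le(n_i+1)\big[(|t|\chi)^p\big]_{ij}. \tag{7}
$$

Let $\rho$ be the spectral radius of $|t|\chi$. We call the region $\rho<1$ the *first-order lobe*. For positive hopping, $\rho=1$ is the first-order boundary of the GEPLT, which coincides with the mean-field boundary.

## III. Hopping Expansion to All Orders

Consider pairs of operators $X_q=a^\dagger_{j_q}(\tau_q')\,a_{i_q}(\tau_q)$, $q=1,\dots,m$. Their joint cumulant $\kappa(X_1,\dots,X_m)$ is the coefficient of $\lambda_1\cdots\lambda_m$ in

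$$
\ln\sum_{I\subset\{1,\dots,m\}}\Big\langle T\prod_{q\in I}\lambda_qX_q\Big\rangle . \tag{8}
$$

We write $\kappa_0$ for the atomic ground state and $\kappa_L$ for the expectation (4). Operators on the same site are taken at distinct times.

**Theorem 1.** *For all $U_j$, $\mu_j$ and $n_j$ as above,*

$$
|\kappa_0(X_1,\dots,X_m)|\le\sum_{\pi}\prod_{q=1}^mR^{(0)}_{i_{\pi(q)}j_q}(\tau_{\pi(q)}-\tau_q'), \tag{9}
$$

*where $\pi$ runs over the $(m-1)!$ cyclic permutations.*

The right side is the value that Wick's theorem would give. The proof in Appendices A and B shows that the interaction only attaches signs to its contributions.

**Theorem 2.** *Replace $t_{ij}$ by $st_{ij}$ with complex $s$.*

*(a) $Z_L\ne0$ whenever $|s|\rho<1$.*

*(b) For every $L\le\infty$, each Taylor coefficient in $s$ of $\kappa_L(X_1,\dots,X_m)$ is bounded in modulus by the same coefficient of*

$$
\sum_\pi\prod_{q=1}^m\ \sum_{p\ge0}s^pR^{(p)}_{i_{\pi(q)}j_q}(\tau_{\pi(q)}-\tau_q'). \tag{10}
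$$

*These series converge for $|s|\rho<1$. In particular, the order-$p$ term of the Green function satisfies*

$$
|G^{(p)}_{ij}(\tau)|\le R^{(p)}_{ij}(\tau). \tag{11}
$$

*Proof.* Take $L<\infty$ first. By the linked-cluster theorem, the coefficient of $s^p$ in $\kappa_L$ is

$$
\frac1{p!}\int_{[-L,L]^p}d^pu\;\kappa_0\big(X_1,\dots,X_m,V(u_1),\dots,V(u_p)\big), \tag{12}
$$

and $m=0$ gives the coefficient for $\ln Z_L$. Each term of $V$ is a pair, so Theorem 1 applies for almost all times.

For $m\ge1$, fix the cyclic order of the $X_q$ and the number of hopping operators in each of the $m$ gaps. There are $p!$ ways to label the hopping operators, which cancels the prefactor. Extending the integrals to the real line turns each gap into a chain (6). This gives the bound (10), which converges for $|s|\rho<1$ by Eq. (7).

For $m=0$, the same argument bounds the coefficient by

$$
\frac{2L}{p}\sum_{ij}|t_{ji}|\,\sup_\tau R^{(p-1)}_{ij}(\tau).
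$$

Thus the entire function $Z_L$ is the exponential of a series that converges for $|s|\rho<1$. This proves (a), and it shows that the series in (b) sum to $\kappa_L$ in the whole disk.

The integrand in Eq. (12) does not depend on $L$. Dominated convergence therefore gives the limit $L\to\infty$, both for each coefficient and for the sum. ∎

Convergence alone would still allow another level to cross the state that descends from $\Omega$. This is a real concern for frustrated hopping, where no Perron-Frobenius argument is available. The bound on all cumulants excludes it.

**Theorem 3.** *Let $t_{ij}=t_{ji}^*$ and $\gamma>0$. Suppose that every common shift $\mu_j\to\mu_j+\nu$ with $|\nu|\le\gamma$ leaves $\Omega$ the unique atomic ground state and keeps $\rho<1$. Then $H$ has a unique ground state in Fock space. It contains $\sum_jn_j$ particles, its gap is at least $\gamma$, and the hopping series sum to its correlation functions.*

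*Proof.* Multiplying every $g_j(\tau)$ by $e^{\nu\tau}$ amounts to the shift by $\nu$. Equation (7) at $\nu=\pm\gamma$ therefore gives $R_{ij}(\tau)\le Ke^{-\gamma|\tau|}$ for some constant $K$.

Let $E$ be the lowest eigenvalue of $H$ whose eigenspace is not orthogonal to $\Omega$, and let $\psi$ be the normalized projection of $\Omega$ on this eigenspace. For $L\to\infty$, Eq. (4) tends to the correlation functions of $\psi$.

Let $O$ be any product of creation and annihilation operators. Group the factors of $O^\dagger(\tau)O(0)$ into pairs, using as few pairs as possible that connect the two times. All connecting pairs then have their creation operator at the same one of the two times. Split the times of the factors slightly, expand the expectation value in cumulants, and remove the splitting by continuity.

If $O$ conserves the particle number, the terms in which no cumulant involves both times sum to $|\langle O\rangle_\psi|^2$. Otherwise there are no such terms, and $\langle O\rangle_\psi=0$. Each remaining term contains a cumulant that involves both times. Every cyclic product in its bound (10) contains a line $R$ between the two times, because the connecting pairs lead in one direction only. Hence, for large $\tau$,

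$$
\big\|e^{-\tau(H-E)/2}(O-\langle O\rangle_\psi)\psi\big\|^2\le K_Oe^{-\gamma\tau}. \tag{13}
$$

So $(O-\langle O\rangle_\psi)\psi$ lies in the spectral subspace $H\ge E+\gamma$.

A suitable product of annihilation operators maps $\psi$ to a nonzero multiple of the vacuum, so the vectors $O\psi$ span every particle-number sector. Therefore $H\ge E+\gamma$ on the whole orthogonal complement of $\psi$. ∎

## IV. Square and Cubic Superlattice

We return to Eq. (1), in any dimension $d$ with $z=2d$, on periodic boxes of even side at least four. Then $\rho=|x|$, where

$$
x=\frac t{t_1},\qquad t_1=\frac1{z\sqrt{\chi_A\chi_B}} . \tag{14}
$$

### A. Application to the Effective Potential

From now on $\chi={\rm diag}(\chi_A,\chi_B)$, and $\sigma$ is the $2\times2$ matrix that exchanges the sublattices. We normalize the coefficients in Eq. (5) by their chain values:

$$
S(x)\equiv-\chi^{-1/2}C_2\,\chi^{-1/2}=\sum_{p\ge0}x^p\,{\rm diag}\big(P_A^{(p)},P_B^{(p)}\big)\,\sigma^p . \tag{15}
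$$

Integrating Eq. (11) gives our main result for the superlattice:

$$
|P_l^{(p)}|\le1,\qquad\text{hence}\qquad|\alpha^{(p)}_{2ll'}|\le\sqrt{\chi_l\chi_{l'}}\;t_1^{-p}\quad\text{for all }p . \tag{16}
$$

The right side of Eq. (9) vanishes unless the pairs form a closed walk. Each coefficient thus becomes independent of the box size once the box is large enough. By Eq. (16) the thermodynamic limit exists for all complex $|t|<t_1$. Truncation after order $m$ causes an error

$$
\big|c_{2ll'}-c_{2ll'}^{(\le m)}\big|\le\sqrt{\chi_l\chi_{l'}}\;\frac{|x|^{m+1}}{1-|x|^2}. \tag{17}
$$

Theorem 1 also applies separately to each multiset of directed bonds in Eq. (12). The contribution of such a multiset is bounded by the number of lattice walks that use exactly these bonds, times their common chain value. We share it equally among these walks. Then $P_l^{(p)}$ is the average of a factor $\theta\in[-1,1]$ over the $z^p$ walks $j_0,\dots,j_p$ with a fixed $j_0\in l$.

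A site visited only once carries one $a$ and one $a^\dagger$. A nonzero expectation value contains both or neither, so this site contributes $\chi_j$, exactly as in the chain diagram. Hence $\theta=1$ for self-avoiding walks. If the only self-intersection is one immediate return $j_r=j_{r+2}\in l$, then $\theta$ has the same value $\theta_l$ as for the two-step walk. In particular,

$$
P_l^{(0)}=P_l^{(1)}=1,\qquad P_l^{(2)}=1-\frac{D_l}z,\qquad D_l=1-\theta_l\in[0,2]. \tag{18}
$$

Set $D={\rm diag}(D_A,D_B)$.

**Theorem 4.** *Let $|x|\le x_0<1$. On the infinite lattice, for $z$ larger than a constant depending only on $x_0$,*

$$
\chi^{1/2}A_2\,\chi^{1/2}=1-x\sigma+\frac{x^2}zD+O(z^{-2}). \tag{19}
$$

*The error is uniform in $U$, $\mu$, $\Delta\mu$ and the fillings.*

The three explicit terms are exactly the expansion of the Landau matrix through second hopping order.

*Proof.* Replace $\theta$ by $1-\sum D_{l(j_r)}$, where the sum runs over all immediate returns of the walk and $l(j)$ is the sublattice of $j$. This is exact unless the walk has two immediate returns or a return after four or more steps.

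The return probability of the simple random walk decreases with the even number of steps and is at most $3/z^2$ after four steps. The exceptional walks therefore have probability at most

$$
\binom{p+1}2\frac3{z^2}+\binom{p-1}2\frac1{z^2}\le\frac{3p^2}{z^2}.
$$

On these walks the replacement changes $\theta$ by at most $2p$. An immediate return at a given step has probability $1/z$. With $S_0=(1-x\sigma)^{-1}$, summation over $p$ gives

$$
\Big\|S-S_0+\frac{x^2}zS_0DS_0\Big\|\le\frac6{z^2}\sum_{p}p^3x_0^p .
$$

Since $\|S_0^{-1}\|\le2$ and $\|S_0\|\le(1-x_0)^{-1}$, inversion yields Eq. (19). ∎

### B. Quantum Phase Diagram

By Theorem 3, every Mott and DW lobe $|t|<t_1(\mu,\Delta\mu)$ is insulating for any choice of phases on the bonds. The gap is at least the distance in $\mu$ to the edge of this lobe, whatever the system size. The range of small offsets is included. For example, at the center $\mu=-\Delta\mu/2$ of the first DW lobe, the series converges for

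$$
|t|<\frac{\Delta\mu}{2z}\sqrt{\frac{2U-\Delta\mu}{2U+\Delta\mu}} .
$$

Reference [3] checked at first order that the vanishing order parameter minimizes the effective potential. This holds to all orders. For real $|t|<t_1$ in a finite box, second-order perturbation theory in the sources about the unique ground state gives $S>0$. Equation (16) gives $\|S\|\le(1-|x|)^{-1}$. Together these imply

$$
A_2\ge(1-|t|/t_1)\,\chi^{-1}>0 . \tag{20}
$$

The bound (18) also clarifies the failure at small $\Delta\mu$. In our notation the boundary equation of Ref. [3] reads

$$
1-x+\frac{D_A+D_B}{2z}\,x^2=0 .
$$

It has a real root exactly when $D_A+D_B\le z/2$. This always holds for $z\ge8$, but need not hold for $z=4$. By contrast, the second-order ratio estimate of Ref. [7] equals $t_1/[1-(D_A+D_B)/2z]$. For $z\ge4$ it lies between $t_1$ and $zt_1/(z-2)$ for all parameters.

As a check of the sign rule of Appendix B, take $n_A=1$, $n_B=0$ and $U\to\infty$. The diagram $A\to B\to A$ consists of two hole lines and one particle line. Their durations $s_1,s_3$ and $s_2$ are independent exponential variables with rates $\epsilon_A^-$ and $\epsilon_B^+$, respectively. One loop is erased if $s_2<s_1+s_3$, and none otherwise. Thus

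$$
\theta_A=2\Big(\frac{\epsilon_A^-}{\epsilon_A^-+\epsilon_B^+}\Big)^2-1 ,
$$

which agrees with the second-order coefficient of Ref. [3] in this limit. At the center of the lobe $D_A=D_B=3/2$, so the quadratic equation indeed has no real root on the square lattice.

## V. Comparison with the First-Order Theory

The first-order theory was introduced as an approximation. Equations (11) and (16) show that its chain diagrams majorize the exact theory term by term. These bounds are optimal in three ways.

First, the coefficient bound is attained. The proof of Theorem 4 gives $P_l^{(p)}\to1$ as $z\to\infty$ at every fixed order. For the empty lobe, $n_A=n_B=0$, only chain diagrams contribute, and the radius is exactly $t_1$ in every dimension.

Second, the condition $|s|\rho<1$ cannot be relaxed by any constant factor, even at nonzero filling. Take one $A$ site and one $B$ site with $\mu=-\Delta\mu/2$ and $U>\Delta\mu$. The ground-state energy is $\Delta\mu/2-\sqrt{\Delta\mu^2/4+t^2}$, with branch points at $t=\pm i\Delta\mu/2$. There

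$$
\rho=\sqrt{\frac{2U+\Delta\mu}{2U-\Delta\mu}}\;\longrightarrow\;1\qquad(U\to\infty).
$$

Third, the radius is attained on an infinite lattice at half filling. The hard-core chain has the free-fermion bands $\pm\sqrt{\Delta\mu^2/4+4t^2\cos^2k}$ [17]. Its energy density is an elliptic integral whose hopping series has radius $\Delta\mu/4$, which equals $t_1$ at the center of the lobe. This chain is gapped for every real $t$. Thus the radius of convergence of a hopping series need not be the phase boundary.

Our results also have limitations.

- They do not locate the exact boundary and do not improve its numerical estimates. The true lobes extend beyond $t_1$. For hard-core bosons, the simulations of Ref. [17] place the DW tip at $2.02\,t_1$ for $d=2$ and $1.44\,t_1$ for $d=3$. How far beyond $t_1$ the series converges on these lattices remains open.
- For frustrated hopping, our region is determined by the moduli $|t_{ij}|$. It can be smaller than the mean-field lobe of the frustrated model.
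- Equation (17) concerns $C_2$. The re-expanded series for $C_2^{-1}$ may have a smaller radius.

## VI. Conclusion and Outlook

We have shown that the hopping expansion of the GEPLT converges throughout the first-order lobes of any multi-component Bose-Hubbard model of the form (2). The radius is explicit, holds at every filling, and is optimal as a general bound. Inside it, every truncation has a certified error, and for Hermitian hopping the ground state is unique and gapped. This includes triangular and kagome superlattices with either sign of the hopping, which Ref. [3] proposed as future applications.

Reaching beyond $t_1$ requires control of cancellations in the signed sum (B2) below, where we have only used absolute values. The quartic Landau coefficient and positive temperatures are also left for future work.

## Appendix A: Network Representation of a Site

We consider one site and drop its index. In the basis $e_r=(a^\dagger)^r|0\rangle$ we have $a^\dagger e_r=e_{r+1}$ and $ae_r=re_{r-1}$. The atomic energies are

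$$
H_0\,e_{n+k}=\Big[\epsilon^+k+\frac U2k(k-1)\Big]e_{n+k}.
$$

An atomic correlation function is the coefficient of $e_n$ in an operator product applied to $e_n$. We rewrite it in three steps.

**1. Particle and hole counters.** Introduce basis vectors $f_{u,v}$ with $u\ge0$ and $0\le v\le n$, and define

$$
\begin{aligned}
\tilde a^\dagger f_{u,v}&=f_{u+1,v},\\
\tilde a\,f_{u,v}&=u\,f_{u-1,v}+(n-v)\,f_{u,v+1},\\
\tilde Hf_{u,v}&=\Big[\epsilon^+u+\epsilon^-v+\frac U2u(u-1)+\frac U2v(v-1)\Big]f_{u,v}-Uuv\,f_{u-1,v-1}.
\end{aligned}\tag{A1}
$$

The operators $\tilde a^\dagger$ and $\tilde a$ need not be adjoint. The linear map $Qf_{u,v}=e_{n+u-v}$ satisfies

$$
Q\tilde a^\dagger=a^\dagger Q,\qquad Q\tilde a=aQ,\qquad Q\tilde H=H_0Q .
$$

The first two relations are immediate. The third follows from $\epsilon^++\epsilon^-=U$ and

$$
(u-v)(u-v-1)=u(u-1)+v(v+1)-2uv .
$$

The coefficient of $e_n$ in $Q\phi$ is the sum of the coefficients of all $f_{u,u}$ in $\phi$. Now

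$$
\tilde Hf_{u,u}=Uu^2(f_{u,u}-f_{u-1,u-1}),
$$

so $e^{-\beta\tilde H}f_{u,u}\to f_{0,0}$ as $\beta\to\infty$. Moreover, $\tilde H$ conserves $u-v$. Hence any atomic correlation function is obtained by starting from $f_{0,0}$, applying the operators and evolutions of Eq. (A1), evolving for a further time $\beta\to\infty$, and reading off the coefficient of $f_{0,0}$.

The essential feature is that $\tilde H$ annihilates particle-hole pairs but never creates them.

**2. Hard-core channels.** Take $M$ hard-core modes $b_\alpha$ for particles and $n$ hard-core modes $h_\eta$ for holes. Define

$$
\begin{aligned}
\hat a^\dagger={}&\frac1M\sum_\alpha b_\alpha^\dagger,\qquad \hat a=\sum_\alpha b_\alpha+\sum_\eta h_\eta^\dagger,\\
\hat H={}&\epsilon^+\sum_\alpha b_\alpha^\dagger b_\alpha+\epsilon^-\sum_\eta h_\eta^\dagger h_\eta-U\sum_{\alpha,\eta}b_\alpha h_\eta\\
&+\frac U2\sum_{\alpha\ne\alpha'}(b_\alpha^\dagger-b_{\alpha'}^\dagger)b_\alpha+\frac U2\sum_{\eta\ne\eta'}(h_\eta^\dagger-h_{\eta'}^\dagger)h_\eta ,
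\end{aligned}\tag{A2}
$$

where the last two sums run over ordered pairs. Map each configuration with $u$ particles and $v$ holes to $f_{u,v}$. The sum over $\alpha\neq\alpha'$ then contributes $u(M-1)-u(M-u)=u(u-1)$, and the sum over $\eta\ne\eta'$ contributes $v(v-1)$.

Thus $\hat H$ and $\hat a$ become exactly $\tilde H$ and $\tilde a$, while $\hat a^\dagger$ becomes $(1-u/M)\tilde a^\dagger$. In a given correlation function $u$ is bounded by the number of operators. The amplitudes from the empty state to the empty state therefore converge to those of step 1 as $M\to\infty$.

**3. Paths.** Divide the time axis into evolution steps of length at most $\delta$, and add one step of zero length for each operator. At each level $\ell$ between two steps, introduce vertices $(\alpha,\ell)$ and $(\eta,\ell)$. An evolution step of length $\delta'\le\delta$ between levels $\ell-1$ and $\ell$ has the following directed edges.

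| Edge | Weight |
|---|---|
| $(\alpha,\ell-1)\to(\alpha,\ell)$ | $1-\delta'[\epsilon^++U(M-1)/2]$ |
| $(\alpha,\ell-1)\to(\alpha',\ell)$, $\alpha'\ne\alpha$ | $\delta'U/2$ |
| $(\eta,\ell)\to(\eta,\ell-1)$ | $1-\delta'[\epsilon^-+U(n-1)/2]$ |
| $(\eta,\ell)\to(\eta',\ell-1)$, $\eta'\ne\eta$ | $\delta'U/2$ |
| $(\alpha,\ell-1)\to(\eta,\ell-1)$ | $\delta'U$ |

An operator step has the edges of the first and third rows with weight one, and one extra vertex:

- For $a^\dagger$ it is an *entrance*, with an edge of weight $1/M$ to each $(\alpha,\ell)$.
- For $a$ it is an *exit*, with an edge of weight one from each $(\alpha,\ell-1)$ and from each $(\eta,\ell)$.

For small $\delta$ all weights are nonnegative. The graph is acyclic: a path ascends through particle vertices, may turn once, and then descends through hole vertices.

Select some entrances and equally many exits. Sum the products of edge weights over all vertex-disjoint path systems that join them in any order. Each visited vertex at level $\ell$ is incident with exactly one path edge in the step below and one in the step above. Conversely, since there are no cycles, every choice of edges with this property and with one edge at each selected entrance and exit is such a path system. No vertex at the first or last level can be visited.

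The sum is therefore a product of transfer matrices, acting on the sets of visited vertices and taken between empty states. Comparison with Eq. (A2) identifies the factors:

- An evolution step gives $1-\delta'\hat H+O(\delta'^2)$.
- A selected operator step gives $\hat a^\dagger$ or $\hat a$.
- An unselected operator step gives the identity.

In the successive limits $\delta\to0$, $M\to\infty$ and $\beta\to\infty$, the path sum thus converges to the atomic correlation function of the selected operators. In particular, the total weight of all paths from one entrance to one exit converges to $g$.

## Appendix B: Loop Erasure and Proof of Theorem 1

Consider a finite directed graph without self-loops, whose edge weights are formal variables. Let $w$ denote the product of the weights along a walk. For a vertex set $W$, let $\mathcal Z_W$ be the total weight of all collections of vertex-disjoint directed cycles in $W$, including the empty collection. Let $N(\omega)$ be the number of cycles removed when the loops of a walk $\omega$ are erased in chronological order.

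For vertices $y,y'\in W$,

$$
\sum_{\omega:\,y\to y'}(-1)^{N(\omega)}w(\omega)=\sum_{\xi:\,y\to y'}w(\xi)\,\frac{\mathcal Z_{W\setminus\xi}}{\mathcal Z_W}, \tag{B1}
$$

where $\omega$ runs over all walks in $W$ and $\xi$ over the self-avoiding ones. This identity is known [12,13]. We include its proof, by induction on $|W|$.

Take $y=y'$ first. A closed walk at $y$ is a sequence of excursions, and $N$ is additive over them. An excursion consists of an edge leaving $y$, a walk in $W\setminus y$, and an edge back to $y$ that closes one further loop. By the induction hypothesis, the signed weight of all excursions is

$$
-\sum_{\text{cycles }c\,\ni\,y}w(c)\,\frac{\mathcal Z_{W\setminus c}}{\mathcal Z_{W\setminus y}}=1-\frac{\mathcal Z_W}{\mathcal Z_{W\setminus y}} .
$$

The geometric series over excursions gives $\mathcal Z_{W\setminus y}/\mathcal Z_W$, as required.

For general endpoints, let $\xi=(y_0,\dots,y_k)$ be the loop erasure of $\omega$. Then $\omega$ decomposes uniquely into the edges of $\xi$ and, at each $y_r$, a closed walk avoiding $y_0,\dots,y_{r-1}$. Again $N$ is additive. The ratios for these closed walks telescope to $\mathcal Z_{W\setminus\xi}/\mathcal Z_W$, which proves Eq. (B1).

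Now take the union of the networks of Appendix A for all sites, with one entrance and one exit for each pair $X_q$. Add an edge of weight $\lambda_q$ from the exit of $X_q$ to its entrance. Every cycle uses at least one of these new edges, and deleting them from a collection of disjoint cycles leaves a disjoint path system. Hence $\mathcal Z$ of the whole graph is the network version of the generating polynomial in Eq. (8).

The derivative $\partial\ln\mathcal Z/\partial\lambda_m$ is the right side of Eq. (B1), with $y$ the entrance and $y'$ the exit of $X_m$. At each order in the $\lambda_q$ only finitely many walks occur, because the original networks are acyclic. Extracting the coefficient of $\lambda_1\cdots\lambda_{m-1}$ at $\lambda_m=0$ gives the exact formula

$$
\kappa_{\rm net}(X_1,\dots,X_m)=\sum_\omega(-1)^{N(\omega)}\,w_{\rm net}(\omega). \tag{B2}
$$

Here $\omega$ runs from the entrance to the exit of $X_m$ and uses each of the other $m-1$ added edges exactly once. The weight $w_{\rm net}(\omega)\ge0$ is the product of its network edge weights.

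Drop the signs in Eq. (B2). The order in which the added edges are used defines a cyclic permutation $\pi$. The pieces between these edges are unrestricted paths from the entrance of $X_q$ to the exit of $X_{\pi(q)}$, so their weights sum independently to the network two-point functions. This is inequality (9) for the network.

Both sides are polynomials in finitely many network correlation functions, each of which converges to its atomic value by Appendix A. Taking the limits proves Theorem 1. ∎
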